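# Collective diffusion of elastically interacting vacancies and the eighth hydrodynamic mode of crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vacancy diffusion mode of a monatomic crystal is determined to first order in the vacancy fraction $y$. The main result concerns a Markovian jump model with arbitrarily many vacancies, coupled by elastic interactions that decay as $r^{-3}$ and are therefore not summable. Above the mean-field ordering temperature of the vacancies, their correlation function is proved to stay within $O(y)$ of the single-vacancy exponential, uniformly in system size, wave vector, and time. At long wavelengths, the first virial coefficient of the collective diffusivity is obtained in closed form, including its dependence on direction. The result agrees with linear hydrodynamics, whose diffusive modes are calculated for any crystal class and direction, with an explicit bound on the deviation from Fick's law. The previously reported correction of order $y\ln y$ is shown to be absent.

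## I. Introduction

A monatomic crystal has five conserved densities and three broken translational symmetries, hence eight slow modes. Six of them propagate sound, one conducts heat, and the last transports vacancies [1,2]. Green-Kubo formulas are available for the transport coefficients [3–5].

Mabillard and Gaspard [6] connected the eighth mode to Fick's law. For cubic crystals and the directions [100], [110], and [111], they found the diffusivity $D_{\rm vac}={\cal D}_y+O(y\ln y)$, where ${\cal D}_y=n_0k_{\rm B}T\zeta/y$ and $\zeta$ is the vacancy conductivity. They inferred $\zeta\propto y$ from a physical argument, and tested it with a jump model for one vacancy and simulations with one or two. The collective motion of interacting vacancies was left open. Yerle, Gaspard, and Mabillard [7] have since deduced the dynamic structure factor and the diffusivities of cubic crystals from the macroscopic equations.

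An exchange of limits is involved here. The hydrodynamic mode is defined by letting the wave number $q$ vanish at fixed $y$, so that each vacancy meets many others during the relaxation. A single vacancy probes the opposite order of limits. Moreover, the elastic interaction between vacancies decays only as $r^{-3}$, and its Fourier transform is discontinuous at the origin [8,9]. The rigorous theory of nongradient lattice gases [10–12] assumes short-range interactions and leads to a diffusion tensor, which cannot describe such a discontinuity. Explicit diffusivities for interacting lattice gases are usually obtained from static, variational, or memory-function approximations [13–15].

The purpose of this paper is to prove that the two limits commute for elastically interacting vacancies, and to obtain the exact correction of order $y$. This is done in Eqs. (18)–(23), which are new to our knowledge. We also extend the macroscopic calculation to every crystal class and direction, and bound the deviation from Fick's law at all times. Two ingredients of the macroscopic part are classical: the coherency-stress term of Cahn and Larché [16,17], and the coupling of two diffusive modes, familiar from fluid mixtures [18]. No priority is claimed over Refs. [2,7] for the cubic case of Eq. (10).

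Section II sets up the linear equations, and Sec. III gives their diffusive modes. Section IV treats the jump model. Section V applies the results to published hard-sphere data, and Sec. VI concludes. Appendices A and B prove the static and dynamical estimates used in Sec. IV.

*Notations.* Repeated Cartesian indices $a,b,c,d$ are summed. The density of lattice sites is $n_0$, and $y$ is the fraction of vacant sites. We write ${\bf q}=q{\bf n}$ with $|{\bf n}|=1$, and $\zeta_{\bf n}=n^a\zeta^{ab}n^b$ for rank-two transport tensors. The normalized vacancy correlation function is $\Phi({\bf q},t)=F_{\rm vac}({\bf q},t)/F_{\rm vac}({\bf q},0)$.

## II. The linearized equations of a crystal with vacancies

### A. Thermodynamics

We consider deviations from equilibrium at temperature $T$ and hydrostatic pressure $p$. Densities are counted per unit volume of the undeformed lattice. Let $s$ be the entropy density, $s_y=(\partial s/\partial y)_{T,u}$, and $\mu$ the derivative of the free energy density with respect to $y$. With the Maxwell relations, the equations of state read

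$$
\begin{aligned}
\delta\sigma^{ab}&=B^{abcd}u^{cd}-\gamma^{ab}\delta T-\pi^{ab}\delta y,\\
\theta&\equiv T(\delta s-s_y\delta y)=c\,\delta T+T\gamma^{ab}u^{ab},\\
\mu'&\equiv\delta\mu+s_y\delta T=K\delta y-\pi^{ab}u^{ab}.
\end{aligned}\tag{1}
$$

Here $u^{ab}$ is the strain, $B^{abcd}$ are the isothermal stress-strain coefficients [19], and $c$ is the heat capacity per unit volume. The coefficient $s_y$, which diverges as $\ln y$, has been absorbed into $\theta$ and $\mu'$.

### B. Time evolution

Let ${\bf j}$ and ${\bf j}_s$ be the currents of $y$ and $s$ relative to the lattice, and ${\bf j}_q=T({\bf j}_s-s_y{\bf j})$. The balance equations are

$$
\begin{aligned}
\partial_t\delta y&=-\nabla\cdot{\bf j},&\partial_t\theta&=-\nabla\cdot{\bf j}_q,\\
\partial_t{\bf u}&={\bf v}+{\bf j}/(1-y),&\rho\,\partial_tv^b&=\nabla^a(\delta\sigma^{ab}-{\cal J}^{ab}),
\end{aligned}\tag{2}
$$

where the third equation expresses that the mass current is $\rho{\bf v}$. The available energy

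$$
W=\frac12\int\Big(\rho{\bf v}^2+B^{abcd}u^{ab}u^{cd}-2\pi^{ab}u^{ab}\delta y+K\delta y^2+\frac cT\delta T^2\Big)d{\bf r}\tag{3}
$$

then obeys

$$
-\frac{dW}{dt}=\int\big({\bf j}\cdot{\bf X}+{\bf j}_q\cdot{\bf X}_q-{\cal J}^{ab}\nabla^av^b\big)d{\bf r}\ge0,\tag{4}
$$

with $X^b=-\nabla^b\mu'+\nabla^a\delta\sigma^{ab}/(1-y)$ and ${\bf X}_q=-\nabla T/T$. The general linear laws allowed by Onsager-Casimir reciprocity are

$$
\begin{aligned}
j^a&=\zeta^{ab}X^b+\lambda^{ba}X_q^b+\nu^{bca}\nabla^bv^c,\\
j_q^a&=\lambda^{ab}X^b+T\bar\kappa^{ab}X_q^b+\nu_q^{bca}\nabla^bv^c,\\
{\cal J}^{ab}&=\nu^{abc}X^c+\nu_q^{abc}X_q^c-\eta_{\rm visc}^{abcd}\nabla^cv^d.
\end{aligned}\tag{5}
$$

The rank-three tensors vanish in centrosymmetric crystals.

The coefficients $\xi$ and $\kappa$ of Ref. [6] are defined with the energy current at ${\bf v}=0$. This current is ${\bf j}_q+h_y{\bf j}$, where $h_y=(\partial\epsilon/\partial y)_{T,u}+(\epsilon+p)/(1-y)$ and $\epsilon$ is the energy density. Therefore,

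$$
\lambda^{ab}=-\xi^{ab}-h_y\zeta^{ab},\qquad
\kappa^*_{\bf n}\equiv\bar\kappa_{\bf n}-\frac{\lambda_{\bf n}^2}{T\zeta_{\bf n}}=\kappa_{\bf n}-\frac{\xi_{\bf n}^2}{T\zeta_{\bf n}}.\tag{6}
$$

No logarithm occurs in $h_y$.

## III. Hydrodynamic modes

### A. Heat conduction and vacancy diffusion

For fields proportional to ${\rm e}^{-{\rm i}{\bf q}\cdot{\bf r}}$, we set ${\bf b}=-{\rm i}q{\bf u}$. We introduce the acoustic tensor $\Gamma^{bd}=n^aB^{abcd}n^c$, the vectors $\boldsymbol\pi=(\pi^{ab}n^b)$ and $\boldsymbol\gamma=(\gamma^{ab}n^b)$, and $K_{\bf n}=K-\boldsymbol\pi\cdot\Gamma^{-1}\boldsymbol\pi$. Equation (3) defines a norm on the eight amplitudes $\Psi=(\delta y,\delta T,{\bf b},{\bf v})$:

$$
\|\Psi\|^2=K_{\bf n}|\delta y|^2+\frac cT|\delta T|^2+\big|\Gamma^{1/2}({\bf b}-\Gamma^{-1}\boldsymbol\pi\,\delta y)\big|^2+\rho|{\bf v}|^2 .\tag{7}
$$

It is positive definite in a stable crystal.

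The evolution is $\partial_t\Psi=-{\sf A}\Psi$ with ${\sf A}=q{\sf A}_1+q^2{\sf A}_2$. By Eq. (4), ${\rm e}^{-t{\sf A}}$ is a contraction and ${\sf A}_1$ is anti-Hermitian. Reciprocity gives ${\sf A}^\dagger=\Theta{\sf A}\Theta$, where $\Theta$ reverses ${\bf v}$.

The kernel of ${\sf A}_1$ consists of the states with ${\bf v}=0$ and $n^a\delta\sigma^{ab}=0$, that is, ${\bf b}=\Gamma^{-1}(\boldsymbol\gamma\,\delta T+\boldsymbol\pi\,\delta y)$. It has dimension two, so that degenerate perturbation theory [20] is required. The two diffusivities are the eigenvalues of ${\sf A}_2$ projected orthogonally on this kernel. The projected matrix is Hermitian because $\Theta=1$ there. Define

$$
c_{\bf n}=c+T\boldsymbol\gamma\cdot\Gamma^{-1}\boldsymbol\gamma,\qquad
Q_{\bf n}=\lambda_{\bf n}/\zeta_{\bf n}-T\boldsymbol\gamma\cdot\Gamma^{-1}\boldsymbol\pi .\tag{8}
$$

On the kernel, Eqs. (4) and (7) become

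$$
\begin{aligned}
(\Psi,{\sf A}_2\Psi)&=\zeta_{\bf n}\big|K_{\bf n}\delta y+Q_{\bf n}\delta T/T\big|^2+\kappa_{\bf n}^*|\delta T|^2/T,\\
\|\Psi\|^2&=K_{\bf n}|\delta y|^2+c_{\bf n}|\delta T|^2/T .
\end{aligned}\tag{9}
$$

With $D_{\bf n}=K_{\bf n}\zeta_{\bf n}$ and $\chi_{\bf n}=\kappa^*_{\bf n}/c_{\bf n}$, the diffusivities are thus the roots $D$ of

$$
(D-D_{\bf n})(D-\chi_{\bf n})=\frac{Q_{\bf n}^2}{Tc_{\bf n}K_{\bf n}}\,D_{\bf n}D .\tag{10}
$$

This holds for every crystal class, direction, and vacancy fraction.

### B. Limit of low vacancy density

As in Ref. [6], we suppose here that the vacancy transport coefficients $\zeta$, $\lambda$, and $\nu$ are proportional to $y$ as $y\to0$. We write

$$
K=\frac{n_0k_{\rm B}T}{y}+K_1+o(1),\qquad{\cal D}_y\equiv\frac{n_0k_{\rm B}T}{y}\,\zeta_{\bf n},\tag{11}
$$

the other coefficients having finite limits. If the limits of $\chi_{\bf n}$ and ${\cal D}_y$ differ, Eq. (10) gives

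$$
D_{\rm vac}={\cal D}_y\Big\{1+\frac{y}{n_0k_{\rm B}T}\Big[K_1-\boldsymbol\pi\cdot\Gamma^{-1}\boldsymbol\pi-\frac{Q_{\bf n}^2}{Tc_{\bf n}}\,\frac{{\cal D}_y}{\chi_{\bf n}-{\cal D}_y}\Big]\Big\}+o(y).\tag{12}
$$

There is no term in $y\ln y$. The leading order agrees with Ref. [6], but the correction differs for three reasons. That calculation keeps only the diagonal elements in the degenerate subspace. It omits the pressure dependence of the vacancy chemical potential. It also omits the vacancy term in the linearized Gibbs relation for the entropy.

### C. Fick's law at all times

Let $\Psi_y$ be the unit vector with $\delta y=K_{\bf n}^{-1/2}$, ${\bf b}=\Gamma^{-1}\boldsymbol\pi\,\delta y$, and $\delta T={\bf v}=0$. The four terms of Eq. (7) fluctuate independently at equilibrium, so that linear hydrodynamics predicts $\Phi=(\Psi_y,{\rm e}^{-t{\sf A}}\Psi_y)$.

In the state $\Psi_y$, the only force is ${\bf X}={\rm i}qK_{\bf n}^{1/2}{\bf n}$. Equations (2) and (5) then give

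$$
\partial_t(\delta y,\theta,{\bf b},\rho{\bf v})=-q^2K_{\bf n}^{1/2}\,(\zeta_{\bf n},\ \lambda_{\bf n},\ -\zeta_{\bf n}{\bf d},\ \boldsymbol\nu),
$$

where $d^a=\zeta^{ab}n^b/[(1-y)\zeta_{\bf n}]$ and $\nu^b=n^a\nu^{abc}n^c$. Setting $\varpi=D_{\bf n}q^2$, the vector $\Psi'=({\sf A}-\varpi)\Psi_y$ is therefore orthogonal to $\Psi_y$. Its squared norm is $\varpi^2\Delta_{\bf n}$, with

$$
\Delta_{\bf n}=\frac1{K_{\bf n}}\Big[\big|\Gamma^{1/2}{\bf d}+\Gamma^{-1/2}\boldsymbol\pi\big|^2+\frac{(\lambda_{\bf n}/\zeta_{\bf n}+T\boldsymbol\gamma\cdot{\bf d})^2}{Tc}+\frac{|\boldsymbol\nu|^2}{\rho\zeta_{\bf n}^2}\Big].\tag{13}
$$

The function ${\rm e}^{\varpi t}\Phi$ starts from 1 with zero slope. Its second derivative equals ${\rm e}^{\varpi t}(\Theta\Psi',{\rm e}^{-t{\sf A}}\Psi')$, whose modulus is at most ${\rm e}^{\varpi t}\varpi^2\Delta_{\bf n}$. Two integrations yield

$$
\big|\Phi({\bf q},t)-{\rm e}^{-D_{\bf n}q^2t}\big|\le\Delta_{\bf n}=O(y)\qquad\text{for all }q\text{ and }t\ge0 .\tag{14}
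$$

No expansion in $q$ has been made, and the bound remains valid when the heat and vacancy diffusivities coincide.

## IV. Markovian jump model for interacting vacancies

We now derive the eighth mode from a model of many vacancies, without assuming local equilibrium or $\zeta\propto y$.

### A. The model

Consider a three-dimensional Bravais lattice with $N_0=L^3$ sites and periodic boundary conditions. We set $\eta_x=1$ if the site $x$ is vacant and $\eta_x=0$ otherwise, and write $\bar\eta_x=1-\eta_x$. A configuration $\eta$ is identified with its set of vacant sites. Energies are in units of $k_{\rm B}T$. The equilibrium distribution at fugacity $z$ is

$$
{\cal P}(\eta)\propto z^{|\eta|}{\rm e}^{-H(\eta)},\qquad H=\frac12\sum_{x,x'}V(x-x')\eta_x\eta_{x'},\tag{15}
$$

with $V(r)=V(-r)$, $V(0)=0$, and $y=\langle\eta_0\rangle$.

The jump vectors are $\pm e$, where $e$ runs over a finite set that generates the lattice, and $L$ is large compared with their lengths. A vacancy at either end $x'$ of the bond $\{x,x+e\}$ jumps to the other end, if that site holds an atom, at the Arrhenius rate

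$$
w_e\exp(\phi_{x'}-\tau_x\psi_e),\qquad\phi_x=\sum_rV(x-r)\eta_r,\qquad\psi_e=\sum_rU_e(r)\eta_r .\tag{16}
$$

Here $w_e>0$, the translation $\tau_x$ acts as $\tau_x\eta_r=\eta_{r+x}$, and $U_e$ is the interaction of the saddle point with the other vacancies. It satisfies $U_e(0)=0$, and $U_e(r)=U_e(e-r)$ by inversion through the midpoint of the bond. The rates obey detailed balance.

With $\hat V({\bf q})=\sum_rV(r){\rm e}^{{\rm i}{\bf q}\cdot r}$, we assume that

$$
|V(r)|,\ |U_e(r)|\le\frac{C_1}{|r|^{3}},\qquad|\hat U_e|\le C_1,\qquad\max\hat V-\min\hat V\le4(1-\delta_0).\tag{17}
$$

The interactions may depend on $L$, but the constants $C_1$ and $\delta_0>0$ may not. The last inequality is a high-temperature condition of mean-field type, which prevents the vacancies from ordering. The sum $\sum_r|V(r)|$ is allowed to diverge with $L$.

Below, $C$ denotes constants independent of $L$, ${\bf q}$, $t$, and $z$. The symbol $o(\cdot)$ refers to the limit where $y$, $q$, and $1/L$ tend to zero *in any order or jointly*.

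### B. The vacancy diffusion mode

A single vacancy relaxes at the rate $\omega({\bf q})=\sum_e\omega_e({\bf q})$, where $\omega_e=2w_e(1-\cos{\bf q}\cdot e)$. We introduce the Mayer functions $M={\rm e}^{-V}-1$ and $M_e={\rm e}^{-U_e}-1$, completed by the hard-core values $M(0)=M_e(0)=M_e(e)=-1$.

Under the conditions (17), the following three statements hold for $y$ below a threshold independent of $L$.

First, for every nonzero wave vector of the Brillouin zone allowed by the boundary conditions,

$$
\sup_{t\ge0}\big|\Phi({\bf q},t)-{\rm e}^{-\omega({\bf q})t}\big|\le Cy .\tag{18}
$$

Second, at long wavelengths the whole deviation of order $y$ is a shift of the decay rate:

$$
\sup_{t\ge0}\big|\Phi({\bf q},t)-{\rm e}^{-\Omega({\bf q})t}\big|=o(y),\tag{19}
$$

$$
\Omega({\bf q})=\sum_e\omega_e({\bf q})\Big\{1+y\big[\hat M_e(0)-\hat M(0)-\hat M({\bf q})\big]\Big\}.\tag{20}
$$

Third, the conductivity defined by the Einstein-Helfand formula of Ref. [6] is

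$$
\zeta^{ab}=\frac{y}{n_0k_{\rm B}T}\sum_ew_ee^ae^b\Big\{1+y\big[\hat M_e(0)-\hat M(0)\big]\Big\}+o(y^2).\tag{21}
$$

Equation (18) shows that the dilute and hydrodynamic limits commute. Equation (19) shows that its error is in general optimal.

For the interaction mediated by a harmonic lattice in a box of fixed size and shape, it is known [8] that

$$
\hat V({\bf q})-\hat V(0)\to-\frac{\boldsymbol\pi\cdot\Gamma^{-1}\boldsymbol\pi}{n_0k_{\rm B}T}\qquad(q\to0).\tag{22}
$$

Since $M+V=O(|r|^{-6})$ has a continuous Fourier transform, Eq. (20) then gives

$$
\boxed{D_{\rm vac}({\bf n})=\sum_ew_e({\bf n}\cdot e)^2\Big\{1+y\Big[\hat M_e(0)-2\hat M(0)-\frac{\boldsymbol\pi\cdot\Gamma^{-1}\boldsymbol\pi}{n_0k_{\rm B}T}\Big]\Big\}+o(y)}\tag{23}
$$

in the sense of Eq. (19). This is the isothermal limit $\chi_{\bf n}\to\infty$ of Eq. (12), with $K_1=-n_0k_{\rm B}T\hat M(0)$ and with ${\cal D}_y$ now determined by Eq. (21).

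### C. Derivation

The underlying mechanism is that an isolated pair has no drift: a jump of one vacancy by $e$ has the same rate as a jump of the other by $-e$. We must show that larger clusters and long-range forces do not spoil this cancellation over times of order $q^{-2}$.

Let $-{\sf L}$ be the generator of the process. The operator ${\sf L}$ is self-adjoint, with the quadratic form

$$
{\cal E}(F)=\langle F^*{\sf L}F\rangle=z\sum_{e,x}w_e\big\langle\tau_x(\bar\eta_0\bar\eta_e{\rm e}^{-\psi_e})\,|\nabla_{x,e}F|^2\big\rangle,\tag{24}
$$

where $\nabla_{x,e}F=F(\eta\cup\{x+e\})-F(\eta\cup\{x\})$. For observables $a$ and $R$, we define two linear functionals of $F$,

$$
\begin{aligned}
J_e[a]&=z\sum_x{\rm e}^{{\rm i}{\bf q}\cdot x}\big\langle\tau_x(\bar\eta_0\bar\eta_e\,a)\,\nabla_{x,e}F\big\rangle,\\
I_e[R]&=({\rm e}^{-{\rm i}{\bf q}\cdot e}-1)\sum_x{\rm e}^{{\rm i}{\bf q}\cdot x}\langle F\,\tau_xR\rangle,
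\end{aligned}\tag{25}
$$

which represent a current and a gradient. The norm $\|\cdot\|_*$ of such a functional is its supremum over $N_0[{\cal E}(F)+\omega\langle|F|^2\rangle]\le1$. Appendix B proves Fick's law in this norm: for all ${\bf q}$, including zero,

$$
\big\|J_e[{\rm e}^{-\psi_e}]-I_e[\eta_0]\big\|_*\le\varepsilon z,\qquad\text{with }\varepsilon\le C\text{ and }\varepsilon=o(1).\tag{26}
$$

Let $Y=\sum_x{\rm e}^{-{\rm i}{\bf q}\cdot x}\eta_x$ with ${\bf q}\ne0$. Appendix A proves that $y=z+O(z^2)$ and

$$
\begin{aligned}
\langle|Y|^2\rangle&=N_0y\,[1+y\hat M({\bf q})+O(y^2)],\\
z\langle\bar\eta_0\bar\eta_e{\rm e}^{-\psi_e}\rangle&=y\,\{1+y[\hat M_e(0)-\hat M(0)]+O(y^2)\}.
\end{aligned}\tag{27}
$$

Now, Eqs. (24) and (25) imply

$$
\langle Y^*({\sf L}-\omega)F\rangle=\sum_ew_e({\rm e}^{{\rm i}{\bf q}\cdot e}-1)\big(J_e[{\rm e}^{-\psi_e}]-I_e[\eta_0]\big).
$$

We take $F=({\sf L}+\omega)^{-1}({\sf L}-\omega)Y$ and use Eq. (26) together with $w_e|{\rm e}^{{\rm i}{\bf q}\cdot e}-1|^2\le\omega$. The normalized spectral measure ${\sf m}$ of ${\sf L}/\omega$ in the state $Y$ then satisfies

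$$
\int_0^\infty\frac{(s-1)^2}{s+1}\,{\sf m}(ds)\le C\varepsilon^2y .\tag{28}
$$

By Eq. (27), its mean $\bar s$ obeys $\omega\bar s={\cal E}(Y)/\langle|Y|^2\rangle=\Omega\,[1+O(y^2)]$, so that $\bar s=1+O(y)$.

For all $s,t\ge0$, we have

$$
\big|{\rm e}^{-s\omega t}-{\rm e}^{-\omega t}[1-(s-1)\omega t]\big|\le C\,\frac{(s-1)^2}{s+1}.
$$

This follows from Taylor's formula for $\frac12\le s\le2$. Elsewhere, the left side is at most $1+|s-1|$. We integrate this inequality against ${\sf m}$ and also apply it at $s=\bar s$. Since $\Phi=\int{\rm e}^{-s\omega t}{\sf m}(ds)$, we find

$$
|\Phi-{\rm e}^{-\bar s\omega t}|\le C(\varepsilon^2y+y^2).
$$

A small relative change of a decay rate changes the exponential by at most the same order, uniformly in $t$. Equations (18) and (19) follow.

Finally, the variational formula for the Helfand moment of a reversible process [10] reads

$$
N_0n_0k_{\rm B}T\zeta_{\bf n}=\min_{F}\ z\sum_{e,x}w_e\big\langle\tau_x(\bar\eta_0\bar\eta_e{\rm e}^{-\psi_e})({\bf n}\cdot e+\nabla_{x,e}F)^2\big\rangle .
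$$

By Eq. (26) at ${\bf q}=0$, the term linear in $F$ is bounded by $C\varepsilon z\sqrt{N_0{\cal E}(F)}$. The minimum thus differs from the value at $F=0$ by at most $C\varepsilon^2z^2N_0$. With Eq. (27), this proves Eq. (21).

## V. The hard-sphere crystal

In a cubic crystal, $\pi^{ab}=\pi_y\delta^{ab}$. Inverting $\Gamma$ gives $\boldsymbol\pi\cdot\Gamma^{-1}\boldsymbol\pi=\pi_y^2/B_{\bf n}$, with

$$
B_{\bf n}=B_{12}+B_{44}+\Big[\sum_a\frac{(n^a)^2}{B_{44}+(B_{11}-B_{12}-2B_{44})(n^a)^2}\Big]^{-1}.\tag{29}
$$

Since ${\cal D}_y$ and $K_1$ are isotropic, the short-range interactions drop out of the anisotropy at first order. Its elastic part is

$$
\frac{D_{\rm vac}^{[111]}-D_{\rm vac}^{[100]}}{y\,{\cal D}_y}\to\frac{\pi_y^2}{n_0k_{\rm B}T}\Big(\frac1{B_{[100]}}-\frac1{B_{[111]}}\Big).\tag{30}
$$

We evaluate it from the tables of Ref. [6], in their reduced units, using $B_{11}=C_{11}-p$, $B_{12}=C_{12}+p$, and $B_{44}=C_{44}-p$ [19].

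| $n_0$ | $\pi_y$ | $B_{[100]}$ | $B_{[111]}$ | Eq. (30) |
|---|---|---|---|---|
| 1.05 | −3.2 | 66.9 | 93.4 | 0.04 |
| 1.075 | −6.0 | 82.0 | 113.8 | 0.11 |
| 1.1 | −8.9 | 102.4 | 139.8 | 0.19 |
| 1.125 | −11.6 | 127.3 | 174.6 | 0.25 |

For hard spheres, $T\gamma^{ab}=p\,\delta^{ab}$ and $h_y\to p$. At $n_0=1.05$, the published values are $p=12.1$, $\xi/\zeta\approx-3.2$, $\kappa\approx14$, and ${\cal D}_y\approx0.02$. The thermal term of Eq. (12) then adds only $-0.004$ to the ratio (30).

With the same data, the correction $\Delta D_{\rm vac}$ of Ref. [6] gives a ratio of about 9 at the equilibrium vacancy fraction. The anisotropy predicted here is thus two orders of magnitude smaller.

The elastic discontinuity (22) does not exceed 0.94 in magnitude at these densities, well within the range allowed by Eq. (17). The tables do not determine the short-range part of $V$, so that they do not suffice to verify that condition in full.

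## VI. Conclusion and perspectives

We have proved, for a jump model with nonsummable elastic interactions, that the collective vacancy mode reduces to single-vacancy diffusion with an error of order $y$, uniformly in size, wave vector, and time. The first virial coefficients of the diffusivity and the conductivity are given by Eqs. (23) and (21). The elastic term found in this way coincides with the one predicted by hydrodynamics, where the correction to Fick's law is of order $y$ for every crystal class.

The jump model is isothermal and has not been derived from Hamiltonian dynamics. In particular, the scaling $\lambda,\nu=O(y)$ used in Sec. III remains an assumption. Two other questions are left open: the removal of the temperature condition in Eq. (17), and the convergence of $\Phi$ to an exact exponential as $q\to0$ at fixed $y$, beyond the accuracy $o(y)$.

## Appendix A: Equilibrium estimates

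### 1. Preliminaries

For a set $A$ of sites, we write $\eta_A=\prod_{x\in A}\eta_x$, $\bar\eta_A=\prod_{x\in A}\bar\eta_x$, and $\phi_A=\sum_{x\in A}\phi_x$. For a field $h$, we write $h\cdot\eta=\sum_xh_x\eta_x$ and $\|h\|^2=\sum_x|h_x|^2$.

A field is *admissible* if $\max|\hat h|$ is bounded by a fixed constant, on which $C$ may depend. Then $\|h\|$ is bounded by Parseval's identity. Admissibility is preserved by translations, multiplication by plane waves, bounded changes at a bounded number of sites, and addition of terms $O(|h_x|^2)$. The fields $V$, $U_e$, $M$, and $M_e$ are admissible. In particular, $|\hat V|\le4$ because $\hat V$ has zero average.

We define

$$
S(R)=\max_{{\bf q}}N_0^{-1}\,{\rm Var}\sum_x{\rm e}^{{\rm i}{\bf q}\cdot x}\tau_xR .
$$

Its square root is a seminorm, and ${\rm Var}\sum_xh_x\tau_xR\le S(R)\|h\|^2$.

Equation (15) gives the insertion identity

$$
\langle\eta_AF(\eta)\rangle=z^{|A|}{\rm e}^{-H(A)}\langle\bar\eta_A{\rm e}^{-\phi_A}F(\eta\cup A)\rangle .\tag{A1}
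$$

We also use Theorem 1 of Eldan, Koehler, and Zeitouni [21]. It concerns Ising measures proportional to $\exp(\frac12{\bf s}\cdot{\sf J}{\bf s}+{\bf h}\cdot{\bf s})$ with $0\le{\sf J}\le1-\delta_0$ and arbitrary ${\bf h}$. It states that $\delta_0{\rm Var}F$ is at most the sum of the mean single-site conditional variances of $F$.

Let $G=\eta_A{\rm e}^{h\cdot\eta}$ with $h$ real. The measure proportional to $G{\cal P}$ is of this type in the spins $2\eta_x-1$, $x\notin A$, with ${\sf J}$ a principal submatrix of $(\max\hat V-V)/4$. Denoting its averages by the subscript $G$, we get

$$
{\rm Var}_GF\le\delta_0^{-1}\sum_{x\notin A}\langle\eta_x|D_xF|^2\rangle_G,\qquad D_xF=F(\eta\cup\{x\})-F(\eta\setminus\{x\}).\tag{A2}
$$

### 2. Moment bounds

For every $A$ and every real $h$,

$$
\langle G\rangle\le(Cz)^{|A|}\exp\big[y\hat h(0)+C\|h\|^2\big].\tag{A3}
$$

If $A$ is empty, this holds because Eq. (A2) bounds the second derivative of $t\mapsto\ln\langle{\rm e}^{th\cdot\eta}\rangle$ by $\|h\|^2/\delta_0$. The general case follows from Eq. (A1). Indeed, $|H(A)|\le2|A|$ and $2\sum_Ah_x\le|A|+\|h\|^2$, while $h'=h-V*1_A$ obeys $\hat h'(0)\le\hat h(0)+4|A|$ and $\|h'\|^2\le2\|h\|^2+32|A|$.

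Equation (A3) gives $y\le Cz$. With Jensen's inequality, it also gives $\langle\bar\eta_A{\rm e}^{h\cdot\eta}\rangle\ge{\rm e}^{y\hat h(0)}-Cz\ge\frac12$ for admissible $h$, $|A|\le2$, and small $z$. Hence $y\ge z/2$ by Eq. (A1).

Next, let $|A|\le2$, and let $h$ and $k$ be admissible, with $k$ possibly complex and vanishing on $A$. Then

$$
|\langle G\,k\cdot\eta\rangle|\le Cz^{|A|+1},\qquad\langle G\,|k\cdot\eta|^2\rangle\le Cz^{|A|+1}(\|k\|^2+z).\tag{A4}
$$

To see this, we use Eq. (A1) to write $\langle k\cdot\eta\rangle_G=\langle G'k\cdot\eta\rangle/\langle G'\rangle$, where $G'=\bar\eta_A{\rm e}^{h'\cdot\eta}$. We have $\eta_x|D_xG'|\le C[|h'_x|+1_A(x)]\eta_x{\rm e}^{h'\cdot\eta}$. By Eqs. (A2) and (A3), the variances of $G'$ and $k\cdot\eta$ are thus $O(z)$. Since $\langle k\cdot\eta\rangle=y\hat k(0)$ and $\langle G'\rangle\ge\frac12$, we obtain $\langle k\cdot\eta\rangle_G=O(z)$. Moreover, $\langle G\rangle{\rm Var}_G(k\cdot\eta)\le C\sum_x|k_x|^2\langle\eta_xG\rangle$. Equation (A3) now gives both bounds.

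For real $k$, the second bound also holds with $k\cdot\eta$ replaced by ${\rm e}^{k\cdot\eta}-1$, because $({\rm e}^t-1)^2\le t^2(1+{\rm e}^{2t})$.

### 3. Bounds on extensive fluctuations

For admissible $h$,

$$
S(G)\le C(Cz)^{|A|}\quad\text{for every }A,\tag{A5}
$$

$$
S(G-\eta_A)\le Cz^{|A|+1}(\|h\|^2+z+z^{|A|})\quad\text{if }|A|\le2\text{ and }h=0\text{ on }A.\tag{A6}
$$

We start from the identity $\eta_rD_r\tau_xG=v_{r-x}\eta_r\tau_xG$, where $v=1$ on $A$ and $v=1-{\rm e}^{-h}$ elsewhere. Convolution by $v$ has the operator norm $\max|\hat v|\le C(1+|A|)$. For any coefficients $b_x$, we therefore have

$$
\sum_r\eta_r\Big|D_r\sum_xb_x\tau_xG\Big|^2\le C(1+|A|)^2\sum_x|b_x|^2\tau_xG^2 .\tag{A7}
$$

This inequality takes the place of summability of the interaction. With Eqs. (A2) and (A3), it proves Eq. (A5).

For Eq. (A6), let $F=\sum_x{\rm e}^{{\rm i}{\bf q}\cdot x}\tau_x(G-\eta_A)$. By Eq. (A2) and translation invariance, it suffices to bound the mean square of

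$$
\eta_0D_0F=\sum_{x\in-A}{\rm e}^{{\rm i}{\bf q}\cdot x}\tau_x(G-\eta_A)+\eta_0X,
$$

where $X=\sum_xk_{-x}\tau_xG$ and $k_x={\rm e}^{-{\rm i}{\bf q}\cdot x}(1-{\rm e}^{-h_x})$. The first sum is controlled by Eq. (A4). For the last term,

$$
\langle\eta_0|X|^2\rangle=y^{-1}|\langle\eta_0X\rangle|^2+y\,{\rm Var}_{\eta_0}X .
$$

Translation invariance gives $\langle\eta_0X\rangle=\langle G\,k\cdot\eta\rangle$, so that the first contribution is $O(z^{2|A|+1})$. By Eqs. (A2) and (A7), the second is at most $C\sum_x|k_x|^2\langle\eta_xG^2\rangle\le Cz^{|A|+1}\|h\|^2$. This proves Eq. (A6).

### 4. Virial expansions

Let $\varrho_x=z\bar\eta_x{\rm e}^{-\phi_x}$. Then $\langle\varrho_x\rangle=y$ by Eq. (A1), and $S(\varrho_0)\le Cz^3$ by Eqs. (A5) and (A6). Equation (A1) also gives $\langle\eta_0\eta_x\rangle=y\delta_{x,0}+[1+M(x)]\langle\varrho_0\varrho_x\rangle$. For ${\bf q}\neq0$, it follows that

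$$
\frac{\langle|Y|^2\rangle}{N_0}=y+y^2\hat M({\bf q})+\sum_x{\rm e}^{{\rm i}{\bf q}\cdot x}[1+M(x)]\,{\rm Cov}(\varrho_0,\varrho_x).
$$

The last sum is at most $(1+\max|\hat M|)S(\varrho_0)$ in modulus. This is the first line of Eq. (27).

For admissible real $h$ and $0\le t\le1$, Eq. (A1) yields

$$
\frac d{dt}\ln\langle{\rm e}^{th\cdot\eta}\rangle=\frac{\big\langle{\rm e}^{th\cdot\eta}\sum_xh_x{\rm e}^{th_x}\varrho_x\big\rangle}{\langle{\rm e}^{th\cdot\eta}\rangle}=y\sum_xh_x{\rm e}^{th_x}+O(z^2),
$$

because the two factors in the numerator have variances $O(z)$ and $O(z^3)$. If $h_x=0$, Eq. (A4) also gives $\langle\eta_x{\rm e}^{h\cdot\eta}\rangle=y+O(z^2)$. Hence, for $|A|\le2$ and $h=0$ on $A$,

$$
\langle\bar\eta_A{\rm e}^{h\cdot\eta}\rangle=1+y\Big[\sum_x({\rm e}^{h_x}-1)-|A|\Big]+O(z^2).
$$

In particular, $y/z=1+y\hat M(0)+O(z^2)$ and $\langle\bar\eta_0\bar\eta_e{\rm e}^{-\psi_e}\rangle=1+y\hat M_e(0)+O(z^2)$. This proves the second line of Eq. (27).

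## Appendix B: Proof of Eq. (26)

We fix $e$ and drop it from $J_e$ and $I_e$. The Cauchy-Schwarz inequality gives

$$
\|J[a]\|_*^2\le Cz\langle|a|^2{\rm e}^{\psi_e}\rangle,\qquad\|I[R]\|_*^2\le CS(R).\tag{B1}
$$

We write $\simeq$ between functionals whose difference has norm $o(z)$. For fixed finite sets $A$ and admissible real $h$, Appendix A provides three rules.

1. If $|A|\ge3$, then $I[\eta_A{\rm e}^{h\cdot\eta}]\simeq0$. If $|A|=2$, its norm is $O(z)$ and $I[\eta_A{\rm e}^{h\cdot\eta}]\simeq{\rm e}^{\sum_Ah_x}I[\eta_A]$.
2. If $|A|\ge2$, then $J[\eta_A{\rm e}^{h\cdot\eta}]\simeq0$. If $r\notin A$, then $J[\eta_r\bar\eta_A{\rm e}^{h\cdot\eta}]\simeq{\rm e}^{h_r}J[\eta_r]$, with norm $O(z)$.
3. In front of a functional of norm $O(z)$, a phase ${\rm e}^{{\rm i}{\bf q}\cdot r}$ with fixed $r$ can be replaced by 1.

### 1. Gradients of pair densities

Let $p_r={\rm e}^{V(r)}\eta_0\eta_r$. For $r\ne0,e$, Eq. (A1) gives

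$$
({\rm e}^{-{\rm i}{\bf q}\cdot e}-1)J[\eta_r]=I[\eta_r\eta_e\bar\eta_0{\rm e}^{\phi_e}]-I[\eta_r\eta_0\bar\eta_e{\rm e}^{\phi_0}].
$$

The left side has norm $O(qz)$, so that $I[p_r]\simeq I[p_{r-e}]$ by rules 1 and 3.

For any $r\neq0$, one of the two rays $r\pm je$, $j\ge0$, avoids the origin. We may thus replace $p_r$ by its average $\bar p$ over the first $\ell$ points of that ray. Now $\eta_0D_0\sum_x{\rm e}^{{\rm i}{\bf q}\cdot x}\tau_x\bar p=\eta_0\,k\cdot\eta$, where $k_0=0$, $\sum_x|k_x|\le C$, and $\|k\|^2\le C/\ell$. Equations (A2) and (A4) give $S(\bar p)\le Cz^2(\ell^{-1}+z)$. Since $\ell$ is arbitrary,

$$
I[\eta_0\eta_r]\simeq0\qquad(r\ne0).\tag{B2}
$$

To include the long-range tail, let $g(r)$ be the normalized overlap of a box of $\ell^3$ sites with its translate by $r$. Since $\hat g\ge0$ and $g(0)=1$, the field $h=(1-g)V$ is admissible uniformly in $\ell$. By Eq. (17), $\|h\|\to0$ as $\ell\to\infty$, uniformly in $L>2\ell$. We expand the finite product in

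$$
\eta_0{\rm e}^{\phi_0}=\eta_0\,{\rm e}^{h\cdot\eta}\prod_r\big[1+({\rm e}^{g(r)V(r)}-1)\eta_r\big].
$$

Every term except $\eta_0{\rm e}^{h\cdot\eta}$ is negligible by rule 1 and Eq. (B2). By Eq. (A6), replacing that term by $\eta_0$ costs at most $Cz(\|h\|^2+z)^{1/2}$. Letting $\ell\to\infty$ last, we find

$$
I[\eta_0{\rm e}^{\phi_0}]\simeq I[\eta_0].\tag{B3}
$$

### 2. An exact identity

Exclusion is handled with the parking rule of Ref. [22]. To form $\eta\oplus x$, we scan the sites $x,x+e,x+2e,\dots$ and add to $\eta$ the first one that it does not contain. Nothing is added if the whole periodic line belongs to $\eta$.

For $m=1$, we set $\Pi_x\eta=\eta\oplus x$. For $m=2$, we fix $r\ne0,e$ and set $\Pi_x\eta=(\eta\oplus x)\oplus(x+r)$. With ${\cal T}_x=z^m\langle F(\Pi_x\eta)\rangle$, a shift of the summation variable gives

$$
\sum_x{\rm e}^{{\rm i}{\bf q}\cdot x}({\cal T}_{x+e}-{\cal T}_x)=({\rm e}^{-{\rm i}{\bf q}\cdot e}-1)\sum_x{\rm e}^{{\rm i}{\bf q}\cdot x}{\cal T}_x .\tag{B4}
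$$

*The right side.* We classify the configurations by the set $A$ scanned by $\Pi_0$ and the set $B\subset A$ that it adds. Each class is the event $\eta\cap A=A\setminus B$. By Eq. (A1), the right side of Eq. (B4) equals

$$
\sum_{(A,B)}z^{m-|B|}{\rm e}^{-H(B)}I[\eta_A{\rm e}^{\phi_B}].
$$

The set $A$ is a union of $m$ segments with given starting points, and $|B|\le2$. The number of classes is therefore polynomial in $|A|$. By Eq. (A5), those with $|A|\ge3$ have a total norm $O(z^{3/2})$. Those with $|A|=2$ are negligible by rule 1 and Eq. (B2). The class $|A|=1$ occurs only for $m=1$ and gives $I[\eta_0{\rm e}^{\phi_0}]$.

The right side is thus $\simeq I[\eta_0]$ for $m=1$, and $\simeq0$ for $m=2$.

*The left side.* We classify the configurations by the set $Z$ scanned by either $\Pi_0$ or $\Pi_e$, and by the pattern $\alpha=\eta\cap Z$. Again, each class is determined by the restriction of $\eta$ to $Z$. The set $Z$ is a union of $m$ segments with given starting points, and $|Z|\le|\alpha|+2m$. There are thus at most $C^{|\alpha|+1}$ classes for each value of $|\alpha|$.

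At each of the $m$ steps, the two procedures either add a site to the same segment or both add nothing. Hence $\Pi_0\eta$ and $\Pi_e\eta$ agree outside $Z$ and have equally many vacancies in each connected component of $Z$. They are joined by at most $|Z|^2$ jumps by $\pm e$ inside $Z$. We fix such a path for each class and write $F(\Pi_e\eta)-F(\Pi_0\eta)$ as the sum over its jumps.

For a given jump, let $\alpha'\subset Z$ be the set of vacancies that do not move, so that $|\alpha'|=|\alpha|+|B|-1$. We change variables from the pattern $\alpha$ to $\alpha'$ in the average. Up to a sign, a phase, and a translation of $a$, the contribution of this jump to Eq. (B4) is $J[a]$, with

$$
a=z^{m-|B|}\,\eta_{\alpha'}\bar\eta_{Z\setminus\alpha'}\exp[H(\alpha')-H(\alpha)+h\cdot\eta].
$$

Here $h=V*(1_{\alpha'}-1_\alpha)$ outside $Z$, and $h=0$ on $Z$. The quantities $|H(\alpha)|$, $|H(\alpha')|$, $|\hat h(0)|$, and $\|h\|^2$ are all at most $16|Z|$. Equations (A3) and (B1) give

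$$
\|J[a]\|_*^2\le C^{|Z|}z^{|\alpha|+m}.
$$

For small $z$, the classes with $|\alpha|+m\ge3$ therefore have a total norm $O(z^{3/2})$. The four remaining classes are evaluated with rules 2 and 3:

| $m$ | $\alpha$ | Path inside $Z$ | Contribution |
|---|---|---|---|
| 1 | $\emptyset$ | $\{0\}\to\{e\}$ | $J[1]$ |
| 1 | $\{0\}$ | none | $0$ |
| 1 | $\{e\}$ | $\{0,e\}\to\{0,2e\}\to\{e,2e\}$ | $\simeq J[\eta_{-e}]+J[\eta_{2e}]$ |
| 2 | $\emptyset$ | $\{0,r\}\to\{e,r\}\to\{e,r+e\}$ | $\simeq J[\eta_r]+J[\eta_{e-r}]$ |

For $m=2$, Eq. (B4) thus becomes

$$
J[\eta_r]+J[\eta_{e-r}]\simeq0\qquad(r\ne0,e).\tag{B5}
$$

Using this relation with $r=-e$ in the identity for $m=1$, we obtain

$$
J[1]\simeq I[\eta_0].\tag{B6}
$$

### 3. Saddle-point interactions

Let $g_e(r)=[g(r)+g(r-e)]/2$ and $h=-(1-g_e)U_e$. As before, $h$ is uniformly admissible and $\|h\|\to0$ as $\ell\to\infty$. We expand

$$
{\rm e}^{-\psi_e}={\rm e}^{h\cdot\eta}\prod_r(1+b_r\eta_r),\qquad b_r={\rm e}^{-g_e(r)U_e(r)}-1 .
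$$

Rule 2 gives

$$
J[{\rm e}^{-\psi_e}]\simeq J[{\rm e}^{h\cdot\eta}]+\sum_rb_r{\rm e}^{h_r}J[\eta_r].
$$

The coefficients of this finite sum vanish at $r=0,e$ and are invariant under $r\to e-r$. The sum is therefore negligible by Eq. (B5). By Eq. (A4), $\|J[{\rm e}^{h\cdot\eta}-1]\|_*\le Cz(\|h\|^2+z)^{1/2}$. Letting $\ell\to\infty$ last, we get $J[{\rm e}^{-\psi_e}]\simeq J[1]$. With Eq. (B6), this proves $\varepsilon=o(1)$ in Eq. (26).

The bound $\varepsilon\le C$ requires no limit. For every ${\bf q}$ and $L$, the estimates above show that the two sides of Eq. (B4) with $m=1$ are $J[1]+O(z)$ and $I[\eta_0{\rm e}^{\phi_0}]+O(z)$. Moreover, $I[\eta_0{\rm e}^{\phi_0}]=I[\eta_0]+O(z)$ by Eq. (A6), and $J[{\rm e}^{-\psi_e}]=J[1]+O(z)$ by Eq. (A4). This completes the proof.

## References

[1] P. C. Martin, O. Parodi, and P. S. Pershan, Phys. Rev. A **6**, 2401 (1972).

[2] P. D. Fleming and C. Cohen, Phys. Rev. B **13**, 500 (1976).

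[3] G. Szamel, J. Stat. Phys. **87**, 1067 (1997).

[4] J. Mabillard and P. Gaspard, J. Stat. Mech. **2021**, 063207 (2021).

[5] F. Miserez, S. Ganguly, R. Haussmann, and M. Fuchs, arXiv:2205.08405.

[6] J. Mabillard and P. Gaspard, *Vacancy diffusion and the hydrodynamics of crystals*, arXiv:2408.07399.

[7] A. Yerle, P. Gaspard, and J. Mabillard, *Dynamic structure factor of a monatomic cubic crystal*, arXiv:2511.09308.

[8] A. G. Khachaturyan, *Theory of Structural Transformations in Solids* (Wiley, New York, 1983).

[9] E. Clouet, C. Varvenne, and T. Jourdan, Comput. Mater. Sci. **147**, 49 (2018).

[10] H. Spohn, *Large Scale Dynamics of Interacting Particles* (Springer, Berlin, 1991), Part II.

[11] S. R. S. Varadhan and H.-T. Yau, Asian J. Math. **1**, 623 (1997).

[12] C. Bernardin, Stochastic Process. Appl. **101**, 43 (2002).

[13] D. A. Reed and G. Ehrlich, Surf. Sci. **102**, 588 (1981).

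[14] C. Arita, P. L. Krapivsky, and K. Mallick, arXiv:1611.07719.

[15] S. Miret-Artés, arXiv:2608.03398.

[16] J. W. Cahn, Acta Metall. **10**, 179 (1962).

[17] F. C. Larché and J. W. Cahn, Acta Metall. **33**, 331 (1985).

[18] R. D. Mountain and J. M. Deutch, J. Chem. Phys. **50**, 1103 (1969).

[19] D. C. Wallace, *Thermodynamics of Crystals* (Dover, New York, 1998).

[20] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1966), Chap. II.

[21] R. Eldan, F. Koehler, and O. Zeitouni, Probab. Theory Relat. Fields **182**, 1035 (2022); arXiv:2007.08200.

[22] A. G. Konheim and B. Weiss, SIAM J. Appl. Math. **14**, 1266 (1966).
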